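\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[A Cylinder Far from Equilibrium in a Kinetic Gas]{Approach to Equilibrium of a Body in a Sea of Particles from an Arbitrary Initial Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A constant force drives a cylinder through a collisionless gas in $\R^d$ whose particles reflect specularly, diffusely, or both. Chen and Strauss showed that if the body starts very near its terminal velocity, then it approaches that velocity like $t^{-d-p}$, where $p$ depends on the law of reflection. We remove the smallness assumption. For every initial velocity a global solution exists, and every solution tends to the terminal velocity at the rate $O(t^{-d-p})$, provided $d+p>1$. This requires no sign condition on the collision kernel. Under such a condition the rate is sharp, for instance for a body released from rest in a Maxwellian gas. For diffuse reflection we also identify the coefficient of $t^{-d-p}$.
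\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rigid body is pulled through a gas of particles that do not interact with one another. A particle that has bounced off the body may meet it again much later, so the drag depends on the entire past motion. One wants to know whether the body settles down to a terminal velocity $V_\infty$, and how fast. This has been known for bodies whose initial velocity $V_0$ is already very close to $V_\infty$. Here we treat every $V_0$.

The first results are due to Caprino, Marchioro and Pulvirenti \cite{CMP}, who found the rate $t^{-d-2}$ for specular reflection and $V_0<V_\infty$. The case $V_0>V_\infty$, in which the velocity crosses $V_\infty$, is in \cite{CCM}. Diffuse Maxwellian reflection gives $t^{-d-1}$ \cite{ACMP}. Our starting point is the paper \cite{CS1} of Chen and Strauss, which allows a general mixture of the two laws. It proves existence and two-sided bounds of order $t^{-d-p}$ when $V_\infty-V_0$ is positive and sufficiently small and the kernel obeys a sign condition. For diffuse reflection, \cite{CS2} determines, outside a borderline case, whether $V-V_\infty$ changes sign. Other shapes, external fields and walls are studied in \cite{Cav,SR,CS3,Ko}. All these papers assume that $|V_\infty-V_0|$ is small. The only theorem for this model far from equilibrium that we know of is due to Iatcenko and Sun \cite{IS}. It gives uniqueness for diffuse Maxwellian reflection in one dimension and does not concern long times. See \cite{ATC} for numerical results and \cite{CDL} for a recent account of the literature.

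We use the model of \cite{CS1}. The body is a cylinder in $\R^d$, $d\ge1$, that moves along its axis, the $x$-axis. Its cross section is an open ball $D\subset\R^{d-1}$, and its velocity satisfies
\begin{equation}\label{newton}
\frac{dV}{dt}=E-F(t),\qquad V(0)=V_0,
\end{equation}
where $E\ge0$ is constant and $F$ is the drag. Outside the body $\partial_tf+\mathbf v\cdot\nabla_{\mathbf x}f=0$, with initial density $f_0(\mathbf v)=a_0(v_x)b(v_\perp)$. On the two ends, the densities $f_-$ before and $f_+$ after a collision are related by
\begin{equation}\label{law}
f_+(\mathbf v)=\alpha f_-(2V-v_x,v_\perp)+(1-\alpha)\int_{(u_x-V)(v_x-V)<0}K(\mathbf v-\mathbf iV,\mathbf u-\mathbf iV)f_-(\mathbf u)\,d\mathbf u .
\end{equation}
Here $0\le\alpha\le1$, $\mathbf i$ is the unit vector of the axis, and $K(\mathbf v,\mathbf u)=k(|v_x|,|u_x|)b(v_\perp)$. Particles arriving with relative horizontal speed $w>0$ enter the drag with the weight
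\[
\ell(w)=(1+\alpha)w^2+(1-\alpha)\int_0^\infty z^2k(z,w)\,dz ,
\]
which is assumed comparable to $w^p$ near $w=0$, where $0\le p\le2$. If recollisions were ignored, the drag would be an increasing function $F_0(V)$. The terminal velocity is defined by $F_0(V_\infty)=E$, and we write $\gamma=V_\infty-V_0$.

Throughout the paper we assume A1--A4 of Section \ref{sec:force}. If $E=0$, we assume in addition that $a_0$ is not compactly supported. Solutions are understood as in Definition \ref{def:sol}.

\begin{theorem}\label{ThExist}
For every $V_0\in\R$ there is a solution defined for all $t\ge0$.
\end{theorem}

\begin{theorem}\label{ThMain}
For every $V_0\in\R$, every solution satisfies $V(t)\to V_\infty$ as $t\to\infty$. If $d+p>1$, then
\begin{equation}\label{main}
|V_\infty-V(t)|\le|\gamma|e^{-B_0t}+\frac{C|\gamma|^{p+1}}{(1+t)^{d+p}},\qquad t\ge0,
\end{equation}
where $B_0>0$ is the infimum of $F_0'$ over the range of $V$. One constant $C$ serves for all solutions with $V_0$ in a given bounded set.
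\end{theorem}

This is the upper bound of \cite[Theorem 1.2]{CS1}, now with no restriction on the size or sign of $\gamma$ and without the sign condition \cite[A5]{CS1}. The requirement $d+p>1$ excludes only $(d,p)=(1,0)$.

For the lower bound we do use a sign condition. Let $J(v,U)b(v_\perp)$ be the density emitted with horizontal velocity $v$ when the body has velocity $U$ and $f_-=f_0$. Thus
\begin{equation}\label{J}
J(v,U)=\alpha a_0(2U-v)+(1-\alpha)\int_0^\infty k(v-U,w)a_0(U-w)\,dw\qquad(v>U),
\end{equation}
and $J(v,U)=J(-v,-U)$ for $v<U$.

\begin{theorem}\label{ThLower}
Let $d+p>1$ and $b(0)>0$. A solution satisfies
\begin{equation}\label{lower}
\liminf_{t\to\infty}t^{d+p}\,(V_\infty-V(t))>0
\end{equation}
in each of the following cases.

\textup{(a)} $V_0<V_\infty$, and $J(v,U)>a_0(v)$ for $V_0<U<v\le V_\infty$. In this case also $V_0<V(t)<V_\infty$ for all $t>0$.

\textup{(b)} $V_0\ne V_\infty$, and $V$ takes its values in a closed interval $I$ such that $(v-U)(J(v,U)-a_0(v))>0$ for all distinct $U,v\in I$.
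\end{theorem}

For small $\gamma>0$, the condition \cite[A5]{CS1} implies the one in (a). In the classical case the conditions can be checked for large data. Let $P(U)$ denote the force on the right end in the absence of recollisions, as in \eqref{P} below.

\begin{corollary}\label{CorMax}
Let $f_0=C_1e^{-\beta|\mathbf v|^2}$, $k(z,w)=2\beta we^{-\beta z^2}$ and $E>0$, so that $p=1$ if $\alpha<1$ and $p=2$ if $\alpha=1$. Then \eqref{main} and \eqref{lower} both hold for every $V_0\in[0,V_\infty)$. They also hold for every $V_0>V_\infty$ with $P(0)-P(-V_0)<E$, hence for all $V_0>V_\infty$ if $E\ge P(0)$.
\end{corollary}

For diffuse reflection the two bounds can be replaced by a limit. In that case $f_+=a_+(t,x_\perp,v_x)b(v_\perp)$ on each end.

\begin{theorem}\label{ThLimit}
Let $\alpha=0$, $p>0$, and $w^{-p}\ell(w)\to\ell_0$ as $w\to0$. Given any solution, put $Z(s)=\int_s^\infty(V_\infty-V(t))\,dt$, and for $z\ne0$ in the range of $Z$ let $s(z)$ be the last time at which $Z=z$. Then
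\[
\lim_{t\to\infty}t^{d+p}(V_\infty-V(t))=\frac{\ell_0\,b(0)|D|}{F_0'(V_\infty)}\int_{\inf Z}^{\sup Z}\operatorname{sgn}(z)|z|^p\int_D\big[a_+(s(z),y,V_\infty)-a_0(V_\infty)\big]\,dy\,dz,
\]
where $a_+$ is taken on the right end for $z>0$ and on the left end for $z<0$.
\end{theorem}

We do not prove uniqueness of $V$. The solutions that we construct are Lipschitz, the class used in \cite{IS}, whereas \cite{CS1} states $V\in C^1$. Our asymptotic results apply to both kinds.

The earlier proofs treat the recollisions as a small perturbation, which they need not be when $\gamma$ is large. We use the following observation instead. Suppose that $V$ oscillates between $m$ and $M$. Particles with horizontal velocity outside $[m,M]$ have never met the body, so the drag they exert is an explicit increasing function of $V$. Little is known about the other particles. But when $V=M$ they can only hit the right end, and when $V=m$ only the left end. At both extremes they push $V$ back into the interval, whatever their distribution may be. This rules out a persistent oscillation.

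Section 2 contains the assumptions and the formula for the force. In Section 3 we construct the density for an arbitrary motion of the body and bound it uniformly in time. The bound uses an exponential weight in the velocity where \cite{CS1} uses the smallness of $\gamma$. Section 4 gives examples. Section 5 estimates the force. In Section 6 we show that solutions are bounded, converge, and decay at the stated rate. The theorems are proved in Section 7.

Several tools are borrowed. The description of precollisions by averages of $V$, the splitting of the precollision time at $t/2$, and the use of a fixed point theorem come from \cite{CMP,CS1}. The treatment of non-monotone motions and of grazing precollisions is close to \cite{IS}. Comparing upper and lower limits is a familiar device for delay equations, and Lemma \ref{L:rate} uses an argument of Halanay's type \cite{Hal}.

\section{Force on the Body}\label{sec:force}

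\subsection{Assumptions on $K$ and $f_0$}
If $d=1$, we take $D$ to be a point, $|D|=1$ and $b=1$. If $\alpha=1$, the conditions on $k$ and $G$ below are not needed.

\medskip\noindent\textbf{A1.} The functions $a_0$ and $b$ are nonnegative, bounded and continuous, $a_0$ is even and not identically zero, and $\int b=1$. The kernel $k$ is nonnegative and continuous on $[0,\infty)\times(0,\infty)$ and conserves mass: $\int_0^\infty zk(z,w)\,dz=w$.

\medskip\noindent\textbf{A2.} $k(z,w)\le\kappa(w)$, where $\kappa$ is integrable on $(0,\rho)$ for every $\rho>0$.

\medskip\noindent\textbf{A3.} $\ell$ is continuous and strictly increasing on $(0,\infty)$. There are $p\in[0,2]$ and $c,C>0$ with $cw^p\le\ell(w)\le Cw^p$ for $0<w\le1$.

\medskip\noindent\textbf{A4.} The integrals
\begin{equation}\label{P}
P(U)=|D|\int_{-\infty}^U\ell(U-u)a_0(u)\,du,\qquad G(z,U)=\int_0^\infty k(z,w)a_0(U-w)\,dw
\end{equation}
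are finite, $P\in C^1(\R)$, and $G$ is continuous on $[0,\infty)\times\R$.
\medskip

These are versions of \cite[A1--A4]{CS1} for an unrestricted range of velocities. The monotonicity of $\ell$ is also assumed in \cite[Lemma 2.8]{CS1}.

\subsection{Force without Recollisions}
By \cite[Lemmas 2.5--2.7]{CS1}, the drag is
\begin{equation}\label{drag}
F(t)=\sigma V+\int_{\text{right end}}\int_{u_x<V}\ell(V-u_x)f_-\,d\mathbf u\,dS-\int_{\text{left end}}\int_{u_x>V}\ell(u_x-V)f_-\,d\mathbf u\,dS .
\end{equation}
The term $\sigma V$ comes from the lateral side. It vanishes for the first lateral boundary condition of \cite{CS1}, and $\sigma\ge0$ is a constant for the second. We take \eqref{drag}, with any $\sigma\ge0$, as the definition of $F$. Replacing $f_-$ by $f_0$ gives
\[
F_0(U)=\sigma U+P(U)-P(-U).
\]

\begin{lemma}\label{L:F0}
For all $U$ we have $F_0'(U)>2|D|\,\ell(0+)\,a_0(U)$. The equation $F_0(V_\infty)=E$ has exactly one root, and $V_\infty\ge0$.
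\end{lemma}

\begin{proof}
Extend $\ell$ by zero to $w<0$. The Stieltjes measure $d\ell$ has the atom $\ell(0+)$ at $0$ and charges every subinterval of $(0,\infty)$. We have $P(U)=|D|\int\big(\int_{-\infty}^{U-w}a_0\big)d\ell(w)$. Fatou's lemma for difference quotients and the evenness of $a_0$ give
\[
F_0'(U)\ge|D|\int_{[0,\infty)}\big[a_0(U-w)+a_0(U+w)\big]\,d\ell(w)>2|D|\,\ell(0+)\,a_0(U).
\]
Finally $F_0(0)=0$ and $P(-\infty)=0$, while $P(+\infty)=\infty$ because $\ell(w)\ge w^2$.
\end{proof}

\subsection{Precollisions}
Let the body move with an arbitrary continuous velocity $W$. Put
\[
\av W_{s,t}=\frac1{t-s}\int_s^tW,\qquad \underline W(t)=\min_{0\le s\le t}\av W_{s,t},\qquad\overline W(t)=\max_{0\le s\le t}\av W_{s,t},
\]
with $\av W_{t,t}=W(t)$ and $\av W_t=\av W_{0,t}$. We describe the right end. The left end for $W$ is the mirror image of the right end for $-W$.

Consider a particle that reaches the right end at time $t>0$ with horizontal velocity $u<W(t)$. Its backward straight path meets the plane of that end at time $s<t$ exactly when $\av W_{s,t}=u$. This never happens on
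\[
\Gamma_0=\{(t,u):u<\underline W(t)\}.
\]
Otherwise there is a largest such $s$, denoted by $\tau=\tau(t,u)$, and $u\ge W(\tau)$. Let $\Gamma$ be the set where $\tau>0$ and $u>W(\tau)$. On $\Gamma$ define $S(t,u)=(\tau,2W(\tau)-u)$. Perturbations of $W$ are always measured in the locally uniform topology.

\begin{lemma}\label{L:geom}
\textup{(i)} For each $t$, almost every $u<W(t)$ satisfies $(t,u)\in\Gamma_0\cup\Gamma$. Membership in $\Gamma_0$ or in $\Gamma$ persists under small changes of $(W,t,u)$, and on $\Gamma$ the time $\tau$ is continuous in $(W,t,u)$.

\textup{(ii)} The map $(t,u)\mapsto(\tau,u)$ is an injective local $C^1$ diffeomorphism on $\Gamma$. Both this map and $S$ preserve the measure $|W(t)-u|\,dt\,du$.

\textup{(iii)} The $S$-orbit of almost every $(t,u)$ with $u<W(t)$ reaches $\Gamma_0$ after finitely many steps.
\end{lemma}

\begin{proof}
(i) We have $\partial_s\av W_{s,t}=(\av W_{s,t}-W(s))/(t-s)$. Hence an omitted $u$ is either $\av W_t$ or a critical value of a $C^1$ function of $s\in(0,t)$, and Sard's theorem applies. On $\Gamma$, the function $s\mapsto\av W_{s,t}-u$ is positive on $(\tau,t]$ and negative just to the left of $\tau$. On $\Gamma_0$ it is positive on $[0,t]$. This gives the remaining assertions.

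(ii) The $C^1$ map $\Psi(t,u)=(\int_0^tW-ut,\,u)$ has Jacobian $W(t)-u$, and $\Psi(\tau,u)=\Psi(t,u)$. So locally our map is $\Psi$ followed by a local inverse of $\Psi$, and it preserves the measure. It is injective because $t$ is the first time after $\tau$ at which the path meets the plane. The reflection $u\mapsto2W(\tau)-u$ also preserves the measure.

(iii) By (i) and (ii), almost no orbit leaves $\Gamma_0\cup\Gamma$. Let $N$ be the set of points with $t\le T$ whose orbit stays in $\Gamma$ forever. It has finite measure and $S(N)\subset N$, so $S(N)=N$ up to a null set. Therefore $t$ and $\tau$ have the same integral over $N$. Since $\tau<t$, the set $N$ is null.
\end{proof}

\subsection{Total Force}
Write $y=x_\perp$, $\eta=v_\perp$ and $f_\pm=a_\pm(t,y,v_x,\eta)\,b(\eta)$. A bar over a density denotes its integral against $b(\eta)\,d\eta$. We say that $(t,y,u,\eta)$ has a \emph{precollision} if
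\[
(t,u)\in\Gamma\quad\text{and}\quad y':=y-(t-\tau)\eta\in D.
\]
If $y'\notin\overline D$, then by convexity the backward path lies outside $\R\times\overline D$ before time $\tau$, so the particle has never met the body. Thus, apart from a null set, free transport means that
\begin{equation}\label{transport}
a_-(t,y,u,\eta)=\begin{cases}a_+(\tau,y',u,\eta)&\text{if there is a precollision,}\\ a_0(u)&\text{otherwise.}\end{cases}
\end{equation}
The law \eqref{law} becomes, for $v>W=W(t)$,
\begin{equation}\label{reflect}
a_+=\mathcal Ba_-:=\alpha\,a_-(t,y,2W-v,\eta)+(1-\alpha)\int_0^\infty k(v-W,w)\,\bar a_-(t,y,W-w)\,dw .
\end{equation}
The operator $\mathcal B$ preserves positivity, and $\mathcal Ba_0=J(v,W(t))$. Lemma \ref{L:bound} will show that these two equations determine $a_\pm$. The drag \eqref{drag} is then
\begin{equation}\label{FW}
F_W=F_0(W)+r_W-r_{-W},\qquad r_W(t)=\int_D\int_{\underline W(t)}^{W(t)}\ell(W(t)-u)\,[\bar a_-(t,y,u)-a_0(u)]\,du\,dy .
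\end{equation}

\begin{definition}\label{def:sol}
A \emph{solution} is a locally Lipschitz function $V$ with $V(0)=V_0$ and $\dot V=E-F_V$ almost everywhere, together with the densities given by \eqref{transport}--\eqref{reflect}. It is defined on $[0,\infty)$ unless another interval is specified.
\end{definition}

All differential inequalities below hold almost everywhere.

\section{Iteration Scheme}

Given $W$, put $a_-^0=a_0$ and $a_+^n=\mathcal Ba_-^n$, and obtain $a_-^{n+1}$ from $a_+^n$ by \eqref{transport}. The next lemma exploits the fact that each collision with the right end increases the horizontal velocity of the particle.

\begin{lemma}\label{L:bound}
For every continuous $W$, the functions $a_\pm=\liminf_na^n_\pm$ are nonnegative and solve \eqref{transport}--\eqref{reflect}. Up to null sets, this is the only solution that is bounded wherever $(t,v_x)$ is bounded. Moreover:

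\textup{(i)} For each $\rho>0$ there is $A_\rho$, independent of $W$ and $t$, such that if $W\ge-\rho$ on $[0,t]$, then $a_\pm(t,y,v,\eta)\le A_\rho$ for $v\le\rho$.

\textup{(ii)} If $a_0(v)=0$ for all $v\le v_*$, then $a_\pm(t,y,v,\eta)=0$ for all $v\le v_*$.
\end{lemma}

\begin{proof}
Nonnegativity and (ii) hold for each iterate, since the value of $\mathcal Ba$ at $v$ involves $a$ only at velocities below $v$.

Let $\alpha<1$, and work on a bounded time interval $[0,T]$ on which $W\ge-\rho$. By A2 there is $\lambda>0$ with $\int_0^{2\rho}\kappa(w)e^{-\lambda w}dw\le\frac12$. Let $\|\varphi\|$ be the supremum of $e^{-\lambda v}|\varphi(t,y,v,\eta)|$ over all points with $|v|\le\rho$. If $\varphi$ vanishes for $v<-\rho$, then for $W(t)<v\le\rho$ we have
\[
|\mathcal B\varphi|\le\|\varphi\|\Big(\alpha e^{\lambda(2W-v)}+(1-\alpha)\int_0^{2\rho}\kappa(w)e^{\lambda(W-w)}dw\Big)\le\frac{1+\alpha}2\,\|\varphi\|\,e^{\lambda v}.
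\]
The differences $a_-^{n+1}-a_-^n$ vanish for $v<-\rho$, and \eqref{transport} does not change the velocity. By A4, $J$ is bounded on $-\rho\le U<v\le\rho$, so $\|a_-^1-a_0\|\le C_\rho$. Hence
\begin{equation}\label{geometric}
\|a_-^{n+1}-a_-^n\|\le C_\rho\Big(\frac{1+\alpha}2\Big)^n,
\end{equation}
with $C_\rho$ independent of $W$ and $T$. Since $\rho$ may be increased at will, the iterates converge everywhere to a solution, and (i) holds. Uniqueness follows from the same estimate with essential suprema, because the changes of variables preserve null sets by Lemma \ref{L:geom}(ii).

If $\alpha=1$, each step merely evaluates the previous iterate at another point. So all iterates are at most $\sup a_0$, and their lower limit solves the equations. By Lemma \ref{L:geom}(iii), the equations determine the value at almost every point in finitely many steps.
\end{proof}

\begin{lemma}\label{L:cont}
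\textup{(i)} If $W_j\to W$ locally uniformly, then $F_{W_j}(t)\to F_W(t)$ for almost every $t$.

\textup{(ii)} If $\alpha=0$, then for almost every $(t,y)$ the function $a_+$ is continuous at $(t,y,v)$ for every $v>W(t)$.
\end{lemma}

\begin{proof}
Fix $W$ and a bounded time interval on which $|W|<\rho$. Call a function of the motion and of $\xi=(t,y,v,\eta)$ \emph{good} if it is jointly continuous at $(W,\xi)$ for almost every $\xi$. Certainly $a^0_-$ is good.

Suppose that $a_-^n$ is good. Then so is the specular part of $a_+^n$. The diffuse part is $1-\alpha$ times
\begin{equation}\label{diffuse}
G(v-W(t),W(t))+\int_0^{2\rho}\!\!\int k(v-W(t),w)\,(a_-^n-a_0)(t,y,W(t)-w,\eta)\,b(\eta)\,d\eta\,dw .
\end{equation}
For almost every $(t,y)$ and all $v>W(t)$, the integrand is jointly continuous for almost every $(w,\eta)$. It is dominated by $C\kappa(w)b(\eta)$. Hence \eqref{diffuse} is jointly continuous at these points, and $a_+^n$ is good. By Lemma \ref{L:geom}, the map $\xi\mapsto(\tau,y',v,\eta)$ is jointly continuous over $\Gamma$ and pulls null sets back to null sets. In particular $y'\notin\partial D$ almost everywhere. Thus $a_-^{n+1}$ is good.

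It follows that $a_-$ is good. For $\alpha<1$ this is because \eqref{geometric} is uniform in the motion. For $\alpha=1$, Lemma \ref{L:geom}(i),(iii) shows that for almost every $\xi$ there is $n$ such that $a_-=a_-^n$ near $(W,\xi)$. Dominated convergence in \eqref{FW} now gives (i). The argument for \eqref{diffuse}, with $a_-$ in place of $a_-^n$, gives (ii).
\end{proof}

\section{Examples of Collision Kernels}

\begin{example}\label{ex:max}
Let $a_0(u)=c_0e^{-\beta u^2}$ and $k(z,w)=2\beta we^{-\beta z^2}$. With Gaussian $b$, this is the model of \cite{ACMP} for $\alpha=0$ and of \cite{CMP,CCM} for $\alpha=1$. Here $\ell(w)=(1+\alpha)w^2+\frac12(1-\alpha)\sqrt{\pi/\beta}\,w$, and A1--A4 hold. For $U,z>0$ we have
\[
G(z,\pm U)=c_0e^{-\beta(z^2+U^2)}\int_0^\infty2\beta w\,e^{-\beta w^2\pm2\beta Uw}\,dw,
\]
so that
\[
G(z,-U)<c_0e^{-\beta(z^2+U^2)}<G(z,U),\qquad a_0(U+z)<c_0e^{-\beta(z^2+U^2)}<a_0(U-z).
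\]
Since $J(U\pm z,U)=\alpha a_0(U\mp z)+(1-\alpha)G(z,\pm U)$, we conclude that
\begin{equation}\label{maxsign}
(v-U)(J(v,U)-a_0(v))>0\qquad\text{for all }U>0,\ v\ne U .
\end{equation}
\end{example}

\begin{example}
Following \cite[Example 3]{CS1}, let $k(z,w)=2w^q\exp(-z^2w^{q-1})$ with $-1<q\le3$. Let $\alpha<1$ and let $a_0$ be a Schwartz function as in A1. Then $\int_0^\infty z^2k\,dz=\frac12\sqrt\pi\,w^{(3-q)/2}$, and A1--A4 hold with $\kappa(w)=2w^q$ and $p=(3-q)/2$. Thus every $p\in[0,2)$ occurs. For $p>3/2$ these kernels are unbounded near $w=0$, which is why A2 asks only for integrability.
\end{example}

\section{Main Estimates of the Force}

In this section $W$ is continuous with $|W|\le\rho$, and constants may depend on $\rho$.

\subsection{The Fast Particles}
For $m\le U\le M$ define
\[
\Phi(U;m,M)=E-\sigma U-|D|\int_{-\infty}^m\ell(U-u)a_0(u)\,du+|D|\int_M^\infty\ell(u-U)a_0(u)\,du .
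\]
This is the acceleration of the body if the ends feel only the particles with horizontal velocity outside $[m,M]$. It is continuous by dominated convergence. We put
\[
\Phi^+(m,M)=\Phi(M;m,M),\qquad\Phi^-(m,M)=\Phi(m;m,M).
\]

\begin{lemma}\label{L:fast}
\textup{(i)} If $-\rho\le m\le\underline W(t)$ and $\overline W(t)\le M\le\rho$, then
\[
-C(W(t)-m)\le E-F_W(t)-\Phi(W(t);m,M)\le C(M-W(t)).
\]

\textup{(ii)} If $m\le M$ and $\Phi^-(m,M)\le0\le\Phi^+(m,M)$, then $m=M=V_\infty$.
\end{lemma}

\begin{proof}
(i) On the right end $a_-=a_0$ for $u<m$. By Lemma \ref{L:bound}, the velocities in $[m,W(t)]$ contribute to the first integral in \eqref{drag} an amount between $0$ and $|D|A_\rho\ell(2\rho)(W(t)-m)$. The left end is symmetric.

(ii) The hypothesis gives $0\ge\Phi^--\Phi^+$, that is,
\[
0\ge\sigma(M-m)+|D|\int_{-\infty}^m[\ell(M-u)-\ell(m-u)]a_0\,du+|D|\int_M^\infty[\ell(u-m)-\ell(u-M)]a_0\,du .
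\]
Suppose $m<M$. Since $\ell$ is strictly increasing, $\sigma=0$ and $a_0$ vanishes outside $[m,M]$. Then $\Phi^\pm=E$, so $E=0$. This combination has been excluded. Hence $m=M$, and $0=\Phi^\pm=E-F_0(m)$.
\end{proof}

\subsection{Force Due to Precollisions}
Suppose that $W(t)\to W_\infty$, and let $\omega(t)=\sup_{s\ge t}|W_\infty-W(s)|$. For $T\ge0$, let $\mathcal E_T(t)$ be the sum over both ends of
\[
\iiint\ell(|W(t)-u|)\,|a_--a_0|\,b(\eta)\,d\eta\,du\,dy,
\]
taken over the points that have a precollision at a time $\tau\le t-T$. In particular $|r_W|+|r_{-W}|\le\mathcal E_0$.

\begin{lemma}\label{L:memory}
We have
\[
\mathcal E_T(t)\le\frac{C\,\omega(t/2)^{p+1}}{(1+T)^{d-1}}+\frac{C\,\av\omega_t^{\,p+1}}{(1+t)^{d-1}} .
\]
The first term bounds the contribution of $\tau\ge t/2$, and the second that of $\tau<t/2$.
\end{lemma}

\begin{proof}
On the domain of integration $|a_--a_0|\le C$ and $\ell(w)\le Cw^p$. The condition $y'\in D$ confines $\eta$ to a set on which the integral of $b$ is at most $C(1+t-\tau)^{1-d}$. Moreover $u=\av W_{\tau,t}$. If $\tau\ge t/2$, then $|W(t)-u|\le2\omega(t/2)$. In any case $|W(t)-u|\le\omega(t)+\av\omega_{\tau,t}\le2\av\omega_t$, because $\omega$ is nonincreasing. Now integrate in $u$.
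\end{proof}

\subsection{The Long Tail}
In \eqref{FW} we substitute $u=W(t)-z/t$ and $\eta=(y-y')/(t-\tau)$. By \eqref{transport} this gives
\begin{equation}\label{Theta}
\begin{gathered}
t^{d+p}r_W(t)=\int_0^\infty\Theta_t(z)\,dz,\\
\Theta_t(z)=t^p\ell\Big(\frac zt\Big)\Big(\frac t{t-\tau}\Big)^{d-1}\iint_{D\times D}b(\eta)\,[a_+(\tau,y',u,\eta)-a_0(u)]\,dy\,dy',
\end{gathered}
\end{equation}
with $\Theta_t(z)=0$ if $(t,u)\notin\Gamma$. Suppose that
\begin{equation}\label{decayW}
|W_\infty-W(t)|\le C(1+t)^{-d-p},\qquad d+p>1 .
\end{equation}
Let $Z(s)=\int_s^\infty(W_\infty-W)$, and for $0<z<\sup Z$ let $s(z)$ be the last time at which $Z=z$.

\begin{lemma}\label{L:tail}
Assume \eqref{decayW}. For each $\epsilon>0$ and all large $t$, $\Theta_t$ vanishes for $z>\sup Z+\epsilon$. For almost every $z\in(0,\sup Z)$ we have $s(z)>0$ and $W(s(z))<W_\infty$, the point $(t,W(t)-z/t)$ lies in $\Gamma$ for large $t$, and its time $\tau$ tends to $s(z)$.
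\end{lemma}

\begin{proof}
The time $\tau$ is the largest root $s$ of $\zeta_t(s)=z$, where $\zeta_t(s)=t\,(W(t)-\av W_{s,t})$. We claim that $\sup_{0\le s\le t}|\zeta_t(s)-Z(s)|\to0$. For $s\ge t/2$ both functions are $O(t^{1-d-p})$. For $s\le t/2$,
\[
\zeta_t(s)-Z(s)=\frac{sZ(s)-tZ(t)}{t-s}-t\,(W_\infty-W(t)).
\]
This tends to zero uniformly, by \eqref{decayW} and because $Z$ is bounded and vanishes at infinity. The claim and the first assertion follow.

By Sard's theorem, almost every $z\in(0,\sup Z)$ is a regular value of $Z$. Since $Z<z$ on $(s(z),\infty)$, we then have $s(z)>0$ and $W(s(z))-W_\infty=Z'(s(z))<0$. So $Z>z$ just to the left of $s(z)$, and the claim gives $\tau\to s(z)$. Finally $u\to W_\infty>W(s(z))$, so $u>W(\tau)$ for large $t$.
\end{proof}

\begin{lemma}\label{L:sign}
Let $I$ be a closed interval such that $J(v,U)\ge a_0(v)$ for all $U<v$ in $I$. If $W([0,t])\subset I$, then $r_W(t)\ge0$. If this inclusion holds for all $t$ and \eqref{decayW} holds, then
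\begin{equation}\label{fatou}
\liminf_{t\to\infty}t^{d+p}|r_W(t)|\ge c\,b(0)\int_0^{\sup Z}z^p\,\big|J(W_\infty,W(s(z)))-a_0(W_\infty)\big|\,dz
\end{equation}
with $c>0$. If instead $J(v,U)\le a_0(v)$ for all $U<v$ in $I$, the same is true with $r_W(t)\le0$.
\end{lemma}

\begin{proof}
If $a_-^n\ge a_0$, then $a_+^n\ge\mathcal Ba_0=J$. At a precollision both $W(\tau)$ and $u=\av W_{\tau,t}$ lie in $I$, so $a_-^{n+1}\ge J(u,W(\tau))\ge a_0(u)$. By induction, the bracket in \eqref{Theta} is at least $J(u,W(\tau))-a_0(u)\ge0$. Now apply Fatou's lemma, Lemma \ref{L:tail}, A3, and the continuity of $J$ and $b$. In the second case all the comparisons are reversed.
\end{proof}

\section{Motion of the Body}

Fix $\rho_0>0$. In this section we consider solutions with $|V_0|\le\rho_0$, and all constants are uniform among them.

\begin{lemma}\label{L:barrier}
Let $V$ be a solution on $[0,t_1]$, $t_1>0$, with values in $[m,M]$. If $V(t_1)=M$, then $\Phi^+(m,M)\ge0$. If $V(t_1)=m$, then $\Phi^-(m,M)\le0$. Consequently, if $\Phi^+(m,M)<0<\Phi^-(m,M)$, no solution that starts in $(m,M)$ leaves it.
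\end{lemma}

\begin{proof}
If $V(t_1)=M$ and $\Phi^+(m,M)<0$, then Lemma \ref{L:fast}(i) gives $\dot V<0$ on an interval ending at $t_1$. So $V>M$ there, a contradiction. The other case is symmetric.
\end{proof}

\begin{lemma}\label{L:trap}
There is $\rho$ such that every solution on any interval $[0,T]$ satisfies $|V|\le\rho$.
\end{lemma}

\begin{proof}
For $M>0$ we have $\Phi^-(-M,M)=2E-\Phi^+(-M,M)$ and
\[
\Phi^+(-M,M)=E-\sigma M-|D|\int_M^\infty[\ell(u+M)-\ell(u-M)]a_0(u)\,du .
\]
If $\sigma>0$ or $E=0$, this is negative for large $M$, and Lemma \ref{L:barrier} applies.

Now let $\sigma=0<E$. Choose $m_0<-\rho_0$ with $P(m_0)<E$. Then $\Phi^-(m_0,M)>0$ for every $M\ge m_0$, so $V>m_0$ at all times. If $a_0$ does not vanish identically below $m_0$, then $\Phi^+(m_0,M)\to-\infty$ as $M\to\infty$, and we are done.

In the remaining case the support of $a_0$ has convex hull $[-u_*,u_*]$ with $0<u_*\le|m_0|$. By Lemma \ref{L:bound}(i),(ii), the force on the right end is at most $C\max(V+u_*,0)$ whenever $V\le0$. So there is $m_1\in(-u_*,0)$ such that $\dot V\ge E/2$ whenever $V\le m_1$. Hence $V\ge m_1$ for $t\ge2|m_0|/E$. Fixing $m_2\in(-u_*,m_1)$, we obtain a time $T_1$, independent of the solution, after which $\underline V\ge m_2$. Whenever $V\ge u_*$, the force on the left end vanishes by Lemma \ref{L:bound}(ii). At such times $\dot V\le E$, and if also $t\ge T_1$, then
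\[
\dot V\le E-|D|\int_{-\infty}^{m_2}\ell(V-u)a_0(u)\,du .
\]
The first inequality bounds $V$ up to time $T_1$. The right side of the second is negative for large $V$, which bounds $V$ afterwards.
\end{proof}

\begin{lemma}\label{L:conv}
$V(t)\to V_\infty$ as $t\to\infty$, uniformly among the solutions under consideration.
\end{lemma}

\begin{proof}
Let $M=\limsup_{t\to\infty}\sup_VV(t)$ and $m=\liminf_{t\to\infty}\inf_VV(t)$. Both are finite by Lemma \ref{L:trap}. A fixed initial time interval has vanishing weight in $\av V_{s,t}$ as $t\to\infty$, uniformly in $s$. So for each $\epsilon>0$ there is a time after which all solutions satisfy
\[
m-\epsilon\le\underline V(t)\le\overline V(t)\le M+\epsilon .
\]
After that time, Lemma \ref{L:fast}(i) gives
\[
\dot V\le\Phi(V;m-\epsilon,M+\epsilon)+2C\epsilon\qquad\text{whenever }V\ge M-\epsilon .
\]
If $\Phi^+(m,M)<0$, then for small $\epsilon$ the right side is below a negative constant. All solutions would then stay at or below $M-\epsilon$ after a common time, contrary to the definition of $M$. Thus $\Phi^+(m,M)\ge0$, and in the same way $\Phi^-(m,M)\le0$. Lemma \ref{L:fast}(ii) gives $m=M=V_\infty$.
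\end{proof}

From now on we write $g=V_\infty-V$, $\omega(t)=\sup_{s\ge t}|g(s)|$ and $B=F_0'(V_\infty)$. Then
\begin{equation}\label{ode}
\dot g=-Qg+r_V-r_{-V},\qquad Q(t)=\int_0^1F_0'(V_\infty-\vartheta g(t))\,d\vartheta,\qquad g(0)=\gamma .
\end{equation}

\begin{lemma}\label{L:rate}
If $d+p>1$, then $\omega(t)\le C|\gamma|(1+t)^{-d-p}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that there are $\delta_0,\mu>0$ and $\theta\in(0,1)$ with the following property. If $0<\delta\le\delta_0$, $|g|\le\delta$ on $[\max(s-T,0),s]$ and $|g(s)|\ge\theta\delta$, then
\begin{equation}\label{halanay}
\frac d{ds}|g(s)|\le-2\mu\delta+\mathcal E_T(s).
\end{equation}
Say $V(s)-V_\infty\ge\theta\delta$, the other case being symmetric. In $\dot V=Qg-r_V+r_{-V}$, the first term is at most $-(B-o(1))\theta\delta$ as $\delta\to0$. The precollisions with $\tau\le s-T$ contribute at most $\mathcal E_T(s)$. The others have $|u-V_\infty|\le\delta$. Since $a_-\ge0$, their contribution to $-r_V$ is at most
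\[
|D|\int_{V_\infty-\delta}^{V(s)}\ell(V(s)-u)a_0(u)\,du\le(2\nu+o(1))\delta,\qquad\nu=|D|\,\ell(0+)\,a_0(V_\infty).
\]
On the left end their velocities lie in $[V(s),V_\infty+\delta]$, so they contribute at most $C(1-\theta)\delta$. By Lemma \ref{L:F0}, $B>2\nu$. We choose $\theta$ so close to $1$ that $3\mu:=\theta B-2\nu-C(1-\theta)>0$, and then choose $\delta_0$ small. This proves \eqref{halanay}.

Taking $T>s$, so that $\mathcal E_T(s)=0$, we see that $|g|$ cannot reach any level $\delta\in(|\gamma|,\delta_0]$. Together with Lemma \ref{L:trap} for $|\gamma|\ge\delta_0$, this gives $\omega(0)\le C|\gamma|$.

\emph{Step 2.} Fix $t\ge1$ and take $T=\sqrt t$. For $s\ge t/2$ we have $\av\omega_s\le2\av\omega_t$, so Lemma \ref{L:memory} gives
\[
\mathcal E_T(s)\le\varepsilon(t):=Ct^{(1-d)/2}\omega(t/4)^{p+1}+Ct^{1-d}\av\omega_t^{\,p+1}.
\]
For $s_0\ge t/2$ put $\delta=\omega(s_0)+\varepsilon(t)/\mu$. By Lemma \ref{L:conv}, $\delta\le\delta_0$ once $t$ exceeds a fixed time $t_*$. For $s\ge s_0+T$, \eqref{halanay} then shows that $|g|$ decreases at a rate at least $\mu\delta$ as long as $|g|\ge\theta\delta$. Therefore
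\[
\omega(s_0+T+1/\mu)\le\theta\,\omega(s_0)+\varepsilon(t)/\mu ,
\]
which is also true if $\delta=0$. Starting from $s_0=t/2$, we iterate this inequality $\lfloor t/(2T+2/\mu)\rfloor$ times and obtain
\begin{equation}\label{recursion}
\omega(t)\le C|\gamma|e^{-c\sqrt t}+Ct^{(1-d)/2}\omega(t/4)^{p+1}+Ct^{1-d}\av\omega_t^{\,p+1}.
\end{equation}
By Step 1, after enlarging $C$ this holds for all $t\ge1$.

\emph{Step 3.} Let $Y(t)=|\gamma|+\int_0^t\omega$. Since $\omega(t/4)\le4\av\omega_t\le4Y(t)/t$, \eqref{recursion} implies
\[
Y'(t)\le\frac{h(t)}t\,Y(t),\qquad h(t)=Cte^{-c\sqrt t}+Ct^{(1-d)/2}\av\omega_t^{\,p},\qquad t\ge1 .
\]
The function $h$ is bounded. Because $d\ge2$ or $p>0$, it tends to zero uniformly by Lemma \ref{L:conv}. Since $Y(1)\le C|\gamma|$, Gronwall's inequality gives $Y(t)\le C|\gamma|t^{1/2}$. This improves the bound on $h$ to $h(t)\le Ct^{-(d+p-1)/2}$. Now $h(t)/t$ is integrable, so $Y\le C|\gamma|$. Thus
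\[
\omega(t)\le\av\omega_t\le C|\gamma|(1+t)^{-1}.
\]
Finally, if $\omega(t)\le C|\gamma|(1+t)^{-q}$, then \eqref{recursion} gives the same bound with $q$ replaced by
\[
\min\Big\{q(p+1)+\frac{d-1}2,\ d+p\Big\}.
\]
Starting from $q=1$, we reach $d+p$ in finitely many steps.
\end{proof}

\section{Proof of Existence and Asymptotic Behavior}

\begin{proof}[Proof of Theorem \ref{ThExist}]
Take $\rho$ from Lemma \ref{L:trap}, with $\rho\ge|V_0|$. By Lemma \ref{L:bound} there is $L$ such that $|E-F_W|\le L$ whenever $|W|\le\rho+1$. Let $\mathcal K$ be the set of $L$-Lipschitz functions on $[0,\infty)$ with $W(0)=V_0$ and $|W|\le\rho+1$. It is convex, and compact in the locally uniform topology. With $\pi$ the nearest-point projection of $\R$ onto $[-\rho-1,\rho+1]$, define
\[
(\mathcal AW)(t)=\pi\Big(V_0+\int_0^t(E-F_W(s))\,ds\Big).
\]
Then $\mathcal A$ maps $\mathcal K$ into itself, and it is continuous by Lemma \ref{L:cont}(i) and dominated convergence. The Schauder--Tychonoff theorem provides a fixed point $V$. On any interval $[0,T]$ where $|V|<\rho+1$ the projection is inactive, so $V$ is a solution there and $|V|\le\rho$. By continuity $|V|$ never reaches $\rho+1$.
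\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
The convergence is Lemma \ref{L:conv}. If $d+p>1$, Lemmas \ref{L:memory} and \ref{L:rate} give
\[
|r_V(t)-r_{-V}(t)|\le C|\gamma|^{p+1}(1+t)^{-d-p}.
\]
Since $V_\infty$ lies in the closure of the range of $V$, we have $Q\ge B_0\ge\min_{[-\rho,\rho]}F_0'>0$. So \eqref{ode} yields
\[
|g(t)|\le|\gamma|e^{-B_0t}+C|\gamma|^{p+1}\int_0^te^{-B_0(t-s)}(1+s)^{-d-p}\,ds .
\]
Splitting the integral at $t/2$ gives \eqref{main}.
\end{proof}

When $d+p>1$, both $V$ and $-V$ therefore satisfy \eqref{decayW}. The function $\psi(t)=t^{d+p}g(t)$ is bounded and $Q\to B$, so \eqref{ode} becomes
\begin{equation}\label{psi}
\dot\psi=-B\psi+t^{d+p}(r_V-r_{-V})+o(1)\qquad(t\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThLower}]
(a) For $m<V_\infty$, the monotonicity of $\ell$ gives
\[
\Phi^-(m,V_\infty)\ge E-\sigma m-P(m)+P(-V_\infty)=\sigma(V_\infty-m)+P(V_\infty)-P(m)>0 .
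\]
The last inequality holds because $V_\infty\ge0$ and $a_0$ has positive mass on $(-\infty,0)$. Let $t_1\le\infty$ be the first time at which $V=V_\infty$. If $V(t)\le V_0$ for some $t\in(0,t_1)$, the minimum of $V$ on $[0,t]$ would be attained at a positive time, contrary to Lemma \ref{L:barrier}. So $V_0<V<V_\infty$ on $(0,t_1)$.

By continuity of $J$, Lemma \ref{L:sign} applies with $I=[V_0,V_\infty]$, and $r_V\ge0$ on $(0,t_1)$. On the same interval $|r_{-V}|\le C(\overline V-V)\le Cg$. Hence
\begin{equation}\label{below}
\dot g\ge-Cg+r_V\ge-Cg .
\end{equation}
Thus $g\ge\gamma e^{-Ct}$ and $t_1=\infty$. Now $\sup Z>0$ and the integrand in \eqref{fatou} is positive almost everywhere, so $t^{d+p}r_V\ge c>0$ for large $t$. By \eqref{below}, $\dot\psi\ge-C\psi+c$ for large $t$, which gives \eqref{lower}.

(b) Apply the first case of Lemma \ref{L:sign} to $V$ and $I$, and the second case to $-V$ and $-I$. This gives $r_V\ge0\ge r_{-V}$. Since $Z'(0)=-\gamma\ne0$, at least one of $\sup Z$ and $\sup(-Z)$ is positive. For the corresponding end, the integrand in \eqref{fatou} is positive almost everywhere by Lemma \ref{L:tail}. Hence $\liminf t^{d+p}(r_V-r_{-V})>0$, and \eqref{lower} follows from \eqref{psi}.
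\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMax}]
Theorem \ref{ThMain} applies by Example \ref{ex:max}. If $0\le V_0<V_\infty$, then \eqref{maxsign} gives the hypothesis of Theorem \ref{ThLower}(a).

Let $V_0>V_\infty$ and $P(0)<E+P(-V_0)$. Choose $M>V_0$ with $P(0)<E+P(-M)$, and define $m$ by $\sigma m+P(m)=E+P(-M)$. Since $P$ is strictly increasing, $0<m<V_\infty$. Since $a_0>0$,
\[
\Phi^+(m,M)<E-\sigma m-P(m)+P(-M)=0<\Phi^-(m,M).
\]
By Lemma \ref{L:barrier}, $V$ stays in $I=[m,M]\subset(0,\infty)$. So \eqref{maxsign} gives the hypothesis of Theorem \ref{ThLower}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLimit}]
By Lemmas \ref{L:memory} and \ref{L:rate}, the precollisions with $\tau\ge t/2$ contribute $O(t^{-(d+p)(p+1)})$ to $r_V$. This is $o(t^{-d-p})$ because $p>0$. Where $\tau<t/2$, the functions $\Theta_t$ are, for large $t$, uniformly bounded and supported in a fixed bounded interval.

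By Lemma \ref{L:cont}(ii) there is a null set $N$ of times such that, if $s\notin N$ and $V(s)<V_\infty$, then $a_+$ is continuous at $(s,y',V_\infty)$ for almost every $y'$. The set of $z$ with $s(z)\in N$ lies in $Z(N)$, which is null because $Z$ is Lipschitz. Lemma \ref{L:tail} and dominated convergence in \eqref{Theta} now give
\[
\lim_{t\to\infty}t^{d+p}r_V(t)=\ell_0\,b(0)|D|\int_0^{\sup Z}z^p\int_D[a_+(s(z),y',V_\infty)-a_0(V_\infty)]\,dy'\,dz .
\]
Replacing $V$ by $-V$ replaces $Z$ by $-Z$. So $t^{d+p}r_{-V}$ tends to the same expression for the left end, with $|z|^p$ integrated over $(\inf Z,0)$. By \eqref{psi}, $\psi$ tends to the difference of these two limits divided by $B$.
\end{proof}

\end{document}
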